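# VISCOUS COSMOLOGIES FROM A VACUUM WITH INHOMOGENEOUS EXTRA DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask which flat Friedmann-Robertson-Walker (FRW) universes can be induced by the vacuum Einstein equations when the extra dimensions are compact but not homogeneous. With three or more extra dimensions, we prove that every expanding history whose effective pressure is less than its energy density occurs, to arbitrary accuracy and over any finite interval, as the Einstein-frame history of a smooth Ricci-flat space-time. This includes all expanding Eckart, truncated Israel-Stewart and full Israel-Stewart solutions with negative bulk stress. It also includes power-law, de Sitter and phantom inflation lasting any number of e-folds. With one extra dimension the effective pressure is never less than the energy density.

---

Since the work of Kaluza and Klein,$^{1}$ it has been hoped that what we call matter is the geometry of hidden dimensions. In the induced matter approach$^{2}$ one solves the vacuum equations in $4+d$ dimensions and reads the extra terms as a four-dimensional fluid. Paul$^{3}$ treated this fluid as viscous, using the Eckart,$^{4}$ truncated Israel-Stewart (TIS) and full Israel-Stewart (FIS) theories.$^{5}$ For a homogeneous toroidal internal space with scale factors $b_i(t)$ he reported solutions $a\propto t^m$, including inflationary ones.

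That geometry cannot support the inflationary branch. For $m\ne0$ the equation $R_{xx}=0$ makes the total volume proportional to $t$. Then $R_{tt}=0$ gives $\sum_i(\dot b_i/b_i)^2=(1-3m^2)/t^2$, so $m\le1/\sqrt3$. Whether some other compact internal space can do better is the question addressed here.

The known results are mostly negative. Static compactifications obeying the strong energy condition cannot give de Sitter space.$^{6}$ Time-dependent hyperbolic ones accelerate a flat universe, but only for about one e-fold.$^{7}$ The eternally accelerating vacuum examples$^{8}$ need an open universe, and their acceleration dies away. Steinhardt and Wesley$^{9}$ limited the number of e-folds for Ricci-flat and conformally Ricci-flat internal spaces, and Teo$^{10}$ excluded future horizons in vacuum.

Russo and Townsend$^{11}$ observed that such arguments usually impose the Einstein-frame condition at each internal point, although only its integral is required. Using the integral condition they wrote down a de Sitter compactification, but it needs matter violating the dominant energy condition.$^{12}$ Recently Tonioni$^{13}$ excluded future horizons under the integral condition, for a class of theories that includes the vacuum. His theorem concerns the infinite future and leaves open how much inflation is possible in a finite time. In this paper we show that there is no limit, even in vacuum.

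We consider the general warped metric of Refs. 11 and 12, written in conformal time:

$$ds^2=A^2(\eta,y)\,(-d\eta^2+d\mathbf x^2)+g_{ij}(\eta,y)\,dy^idy^j . \tag{1}$$

Here $\mathbf x\in\mathbb R^3$, and the $y^i$ are coordinates on a closed $d$-manifold $K$. The Einstein-frame metric is $a^2(\eta)(-d\eta^2+d\mathbf x^2)$, where

$$a^2(\eta)=\text{const}\times\mathcal F(\eta),\qquad \mathcal F(\eta)=\int_K A^2\,d\mathrm{vol}_g . \tag{2}$$

This is exactly the condition that the four-dimensional Newton constant be constant. With $8\pi G=1$, $dt=a\,d\eta$ and $H=\dot a/a$, the induced fluid has

$$\rho=3H^2,\qquad P_{\rm eff}=(\gamma-1)\rho+\Pi=-2\dot H-3H^2,\qquad 1\le\gamma\le2 . \tag{3}$$

In the viscous theories the bulk stress $\Pi$ obeys

$$\Pi+\tau\dot\Pi=-3\zeta H-\frac{\epsilon}{2}\,\tau\Pi\Big(3H+\frac{\dot\tau}{\tau}-\frac{\dot\zeta}{\zeta}-\frac{\dot\Theta}{\Theta}\Big), \tag{4}$$

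where $\zeta$ is the bulk viscosity, $\tau$ the relaxation time and $\Theta$ the temperature. The Eckart theory has $\tau=0$, TIS has $\epsilon=0$ and FIS has $\epsilon=1$. From eq. (3),

$$\frac{d^2(a^2)}{d\eta^2}=a^4(\rho-P_{\rm eff}), \tag{5}$$

so $a^2$ is strictly convex in $\eta$ whenever $\Pi<0$.

**Theorem.** *Let $a(\eta)>0$ be smooth on $[\eta_1,\eta_2]$, with $H>0$ and $P_{\rm eff}<\rho$. Let $d\ge3$ and $K=S^2\times T^{d-2}$. There are smooth Ricci-flat metrics of the form (1) on $[\eta_1,\eta_2]\times\mathbb R^3\times K$, defined for all large $\kappa$, whose Einstein-frame scale factors $a_\kappa$ converge to $a$ uniformly with all derivatives as $\kappa\to\infty$.*

One extra dimension behaves in the opposite way. Let the internal metric be $b^2dy^2$, with arc length $s$, and put $\alpha_1=\partial_\eta\ln A$ and $\alpha_2=\partial_\eta\ln b$. The equations $R_{\eta\eta}+R_{xx}=0$ and $G_{\eta\eta}=0$ read

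$$\partial_\eta(2\alpha_1+\alpha_2)=2\alpha_1^2+2\alpha_1\alpha_2-\alpha_2^2,\qquad \alpha_1^2+\alpha_1\alpha_2=AA_{ss}+A_s^2 .$$

Hence $\partial_\eta^2(A^2b)=6A^2b\,(AA_{ss}+A_s^2)$. Integrating round the circle gives

$$\mathcal F''=-12\oint A^2A_s^2\,ds\le0 . \tag{6}$$

Thus $P_{\rm eff}\ge\rho$ for every five-dimensional vacuum metric (1).

We now prove the theorem. It suffices to take $d=3$, since a flat torus factor only multiplies $\mathcal F$ by a constant. We use metrics of the Einstein-Rosen and polarized Gowdy type,$^{14}$

$$ds^2=A^2(-\Omega\,du\,dv+d\mathbf x^2)+b_1^2\,d\vartheta^2+b_2^2\,d\sigma^2, \tag{7}$$

where all functions depend on $(u,v)$ and the angles have period $2\pi$. We call $-\Omega\,du\,dv$ the *reduced metric*. Define

$$S=A^3b_1b_2,\qquad \psi=\ln(A^4b_2),\qquad \theta=-\tfrac{\sqrt5}{2}\ln b_2,$$

$$\chi=\Big(\tfrac{\sqrt3}{2}\big(\psi-\tfrac43\ln S\big),\ \theta\Big),\qquad e^\omega=S^{4/3}\Omega .$$

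The Ricci equations along the five Killing directions, together with $R_{uu}=R_{vv}=0$, become

$$S_{uv}=0,\qquad 2S\chi_{uv}+S_u\chi_v+S_v\chi_u=0, \tag{8}$$

$$S_{uu}+S|\chi_u|^2=\omega_uS_u,\qquad S_{vv}+S|\chi_v|^2=\omega_vS_v . \tag{9}$$

The remaining equation $R_{uv}=0$ follows from the Bianchi identity wherever $dS\ne0$. By eq. (8) the two equations (9) are compatible, and they give

$$\omega_{uv}=-\chi_u\cdot\chi_v . \tag{10}$$

Suppose $\eta$ solves the eikonal equation $4\eta_u\eta_v=\Omega$ and has compact level sets. Following its gradient lines, which are geodesics of the reduced metric, brings (7) to the form (1). Then

$$\mathcal F(\eta)=4\pi^2\int S\,dl,\qquad dl=2\eta_u\,du, \tag{11}$$

where $dl$ is the reduced arc length along a level curve.

We construct one hemisphere of $S^2$ in three regions and then reflect it. In a polar region, gravitational waves fan out the gradient lines of $\eta$ at a prescribed rate. In a thin belt, $S$ has a sharp maximum that dominates (11). An equatorial Kasner region closes the space.

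**The limiting geometry :**

Let $F=a^2$ be the prescribed function. By convex interpolation we extend it to all real $\eta$ so that $F,F',F''>0$ and $F$ is exactly exponential near each end. Define

$$T(\eta)=\eta-\frac{F}{F'},\qquad B\big(T(\eta)\big)=\ln\frac{F(\eta)}2,\qquad N=\frac{dB}{dT}=\frac{F'^3}{F^2F''}>0 . \tag{12}$$

Since $dT/d\eta=FF''/F'^2>0$, this defines $B$ on the whole line. The function $N$ is constant below some value $T_0$. On the half-plane $X\ge Y$ take the flat metric

$$-e^{B(Y)-B(X)}dX\,dY=-dU\,dV,\qquad dU=e^{-B(X)}dX,\qquad dV=e^{B(Y)}dY, \tag{13}$$

with the integration constant fixed by $U(T(\eta))=-2/F'(\eta)$.

Above $T=\eta_2+3$ we alter $B$, keeping $N\ge0$, so that $N$ becomes identically zero while $U$ is still negative. Then $U(X_*)=0$ at a unique $X_*>\eta_2+3$, and $N=0$ near $X_*$. Multiplying $F$ by a constant, we arrange $B(X_*)=0$.

The edge $X=Y=T$ is a timelike curve with proper time $T$. Its future tangent half-lines are

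$$\big(U(T)+se^{-B(T)},\ V(T)+se^{B(T)}\big),\qquad s>0 .$$

Each point with $X>Y$ and $Y\le\eta_2+3$ lies on exactly one of them. Indeed, the function $(U-U(T))e^{B(T)}-(V-V(T))e^{-B(T)}$ has positive $T$-derivative for $T\le Y$, is positive at $T=Y$, and is negative as $T\to-\infty$.

Therefore $\eta_\infty=T+s$ is a smooth solution of the eikonal equation there. This is the involute construction used for creeping rays in diffraction theory.$^{15}$

The tangent at $T(\eta)$ meets $U=0$ at $s=F/F'$, where $\eta_\infty=\eta$. Differentiating the value $V(T(\eta))+F^2/2F'$ of $V$ at that point gives $dV/d\eta=F$. So $h(V)=\eta_\infty(0,V)$ satisfies

$$h'=\frac1{F(h)},\qquad h''<0,\qquad\text{and}\qquad 2\,\partial_U\eta_\infty=\frac{F(h)}2\quad\text{on }U=0 . \tag{14}$$

We choose the origins of $\eta$ and $V$ so that $h=\eta_1-1$ at $Y=V=0$. Let $Y_+$ and $V_+$ be the values at which $h=\eta_2+1$. Level curves of $\eta_\infty$ are spacelike, so $Y_+<\eta_2+1$.

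**Region I : The polar cap :**

Put

$$u=e^{\kappa X},\quad v=e^{\kappa Y},\quad S=u-v,\quad T=\tfrac12(X+Y),\quad r=\tfrac12(X-Y).$$

Let $\langle\cdot\rangle$ be the average over $\alpha\in(0,\pi/2)$, and let $Z=\kappa^{-1}\ln(u\cos^2\alpha+v\sin^2\alpha)$. By Poisson's formula for cylindrical waves, the average of any smooth function of $Z$ solves the wave equation in (8) and is even in $r$. So does $\ln(\sqrt u+\sqrt v)=\kappa\langle Z\rangle/2+\ln2$, which is the known self-similar wave.$^{16}$ We take

$$\psi=2\ln(\sqrt u+\sqrt v)+\ln\frac\kappa2,\qquad \theta=\ln(\sqrt u+\sqrt v)-\langle B(Z)\rangle . \tag{15}$$

We have $\langle Z_X\rangle=\sqrt u/(\sqrt u+\sqrt v)$ and $\langle Z_Y\rangle=\sqrt v/(\sqrt u+\sqrt v)$. Define the weighted means

$$N_+=\frac{\langle N(Z)Z_X\rangle}{\langle Z_X\rangle},\qquad N_-=\frac{\langle N(Z)Z_Y\rangle}{\langle Z_Y\rangle}.$$

Write the reduced metric as $-e^{2\Gamma}dX\,dY$, and set $j=\tanh(\kappa r/2)$. Substituting (15) in (9) and (10) gives

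$$2\Gamma_X=-j\Big(N_+-\frac{N_+^2}\kappa\Big),\qquad 2\Gamma_Y=j\Big(N_--\frac{N_-^2}\kappa\Big), \tag{16}$$

$$2\Gamma_{XY}=\frac{\sqrt{uv}}{(\sqrt u+\sqrt v)^2}\Big[\frac{\kappa^2}4-\Big(\frac\kappa2-N_+\Big)\Big(\frac\kappa2-N_-\Big)\Big]. \tag{17}$$

The right side of (17) is non-negative for large $\kappa$.

By (16), $\Gamma$ is constant on the axis $r=0$, and we set it to zero there. Near the axis, the ratio of $b_1$ to proper distance tends to $2\kappa ue^{-\psi}=1$. The functions $A$, $b_2$, $\Gamma$ are even in $r$, and $b_1$ is odd. Hence the axis is smooth.

**Lemma 1.** *Uniformly in $r\ge0$, the differences $N_+-N(X)$ and $N_--N(Y)$ and all their $T$-derivatives are $O(1/\kappa)$. On compact subsets of $r>0$, the function $2\Gamma$ converges to $B(Y)-B(X)$ with all derivatives.*

*Proof.* The weights and $Z-T$ are independent of $T$. So a $T$-derivative merely replaces $N$ by $N'$, and all derivatives of $N$ are bounded.

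The weight defining $N_+$ is at most $(4/\pi)\,d\alpha$, and $0\le\kappa(X-Z)\le-\ln\cos^2\alpha$. With $s=\sqrt{u/v}\,\cot\alpha$, the weight defining $N_-$ is at most $(4/\pi)\,ds/(1+s^2)$, and $0\le\kappa(Z-Y)\le\ln(1+s^2)$. Both logarithms are integrable against these bounds, which proves the first claim.

Integrating $\Gamma_r=\Gamma_X-\Gamma_Y$ from the axis now gives convergence of $\Gamma$, $\Gamma_r$ and their $T$-derivatives. Each $r$-derivative of $N_\pm$ costs at most a factor $\kappa$. So by (17), every derivative of $\Gamma_{TT}-\Gamma_{rr}=4\Gamma_{XY}$ is bounded by a power of $\kappa$ times $e^{-\kappa r}$. This controls the remaining derivatives. $\square$

**Lemma 2.** *On any compact part of $\{r\ge0,\ Y\le\eta_2+1\}$, and for large $\kappa$, the eikonal equation has a smooth solution $\eta$, even in $r$, with the following properties.*

*(i) For each $n$ there is an $r_0>0$ such that $\eta-T$ and its $T$-derivatives up to order $n$ are $O(r)$ on $r\le r_0$, uniformly in $\kappa$.*

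*(ii) On compact subsets of $r>0$, $\eta\to\eta_\infty$ with all derivatives.*

*Proof.* We work first in the strip $r\le r_0\le1$, $T\le\eta_2+2$, with $\kappa\ge1/r_0$. There $N_\pm$ have a positive lower bound.

Let $J^2=\int_0^rj\,dr$. Since $j$ is concave, $rj/2\le J^2\le rj$. Hence $J\le\sqrt r$ and $\delta:=\sup r/J\le C\sqrt{r_0}$. By (16),

$$1-e^{2\Gamma}=J^2R(T,r),$$

where $R$ lies between positive constants and has bounded $T$-derivatives, uniformly in $\kappa$. For $\eta=T-W$, the outgoing branch of the eikonal equation is

$$W_r=\Psi(T,r,W_T),\qquad \Psi(T,r,w)=\sqrt{J^2R-2w+w^2}. \tag{18}$$

For $T\le T_0-1$ the metric is static, and we take $W=\int_0^rJ\sqrt R\,dr$. This is smooth and even in $r$. We continue its gradient lines to the future as geodesics.

These geodesics are initially diverging, because $W_{rr}\ge0$. Their separation $\ell$ obeys the Jacobi equation $d^2\ell/d\eta^2=4e^{-2\Gamma}\Gamma_{XY}\,\ell$. By (17) they never focus, so $W$ stays smooth.

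Put $w_n=\partial_T^nW$. Let $D=\partial_r-\Psi_w\partial_T$ be the derivative along a geodesic with $r>0$. If $|w|\le c_1J^2$, with $c_1$ a small constant, then

$$\Psi\ge cJ,\qquad |\partial_T^i\partial_w^k\Psi|\le CJ^{1-2k}.$$

All $w_n$ with $n\ge1$ vanish in the static region. From $Dw_1=\Psi_T$ we get $|w_1|\le CrJ\le C\delta J^2$. For small $r_0$ this improves the assumed bound on $w_1$, which therefore persists. In particular the geodesics move outward and cover the strip.

For $n\ge2$, $Dw_n$ is a sum of terms $(\partial_T^i\partial_w^k\Psi)\,w_{n_1}\cdots w_{n_k}$, with $2\le n_l\le n$ and $i+\sum_l(n_l-1)=n$. Put $q_n=|w_n|/(rJ)$. Since $D\ln(rJ)\ge1/r$, we find

$$rDq_2\le C(1+\delta q_2+\delta^2q_2^2)-q_2,\qquad rDq_n\le C_n(1+\delta q_n)-q_n\quad(n\ge3),$$

where the second inequality holds once $q_2,\dots,q_{n-1}$ are bounded. For $r_0$ small enough, depending on $n$, the right sides are negative when $q_n$ equals a suitable constant. So the $q_n$ stay bounded. Together with $0\le W\le CrJ$, this proves (i).

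Equation (18) and Lemma 1 now bound the mixed derivatives of $\eta$ locally in $0<r\le r_0$. Any subsequential limit solves the eikonal equation of the flat metric (13), so its gradient lines are straight. As $J\to\sqrt r$, they satisfy $c\sqrt r\le dr/dT\le C\sqrt r$.

Traced backward, these lines therefore reach the edge in finite time and are tangent to it. On the edge the limit equals $T$. So the limit is $\eta_\infty$, and the whole family converges.

The geodesics leaving the strip through $r=r_0$ thus have convergent initial data, and they move in smoothly convergent metrics. They converge, with any prescribed number of derivatives, to the tangent lines, which foliate $X>Y$ without focusing. The inverse function theorem gives (ii). $\square$

**Region II : The belt :**

We now make $S$ pass through a maximum. Put $L=e^{\kappa X_*}$ and $v_+=e^{\kappa Y_+}$, and replace $u$ by a null coordinate $z\in(-1,1)$ with

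$$S=Lf(z)-v,\qquad f=1-z^2 . \tag{19}$$

For $z<0$ this is the previous $S$, with $u=Lf$.

We call a quantity *negligible* if it and each of its derivatives in $z$ and $\hat v=\operatorname{arsinh}v$ are $O(e^{-c\kappa})$, with $c>0$ independent of the order. For example, $v/L$ is negligible for $-2\le v\le v_+$.

Consider the solution (15) on $-\frac12\le z\le-\frac14$, $\frac12\le v\le v_+$. There $\sqrt{v/u}$ is negligible. So is $N_+$, because $N$ vanishes near $X_*$ and $N(Z)\ne0$ forces $\cos\alpha$ to be exponentially small. Hence $\chi_{\hat v}$ and $\chi_z-\xi(z)$ are negligible, where

$$\xi=\frac{f'}{f}\Big(-\frac1{2\sqrt3},\ \frac12\Big).$$

For $v\le2$ the same formulas give the sharper bound $\chi_v=O(L^{-1/2})$, with all derivatives.

Extend $\xi$ smoothly to $z<1$, so that $|\xi(0)|^2=2$ and $\xi=0$ for $z\ge\frac12$. Define $z_\kappa>0$ by $f(z_\kappa)=\kappa^{-4}$. On the rectangle $-\frac12\le z\le z_\kappa$, $-2z_\kappa\le v\le v_+$ we solve the linear wave equation in (8) with the following data:

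- On the null segment $z=-\frac12$, $v\ge1$, we use the solution (15).
- On the spacelike line $v=-2z$ we prescribe $(\chi_z,\chi_v)$. We use the values from (15) for $z\le-\frac25$ and the values $(\xi,0)$ for $z\ge-\frac14$, joined by a fixed smooth cutoff.

By uniqueness the solution continues (15) smoothly, and it is constant where $z\ge\frac12$ and $v\le-1$. We extend it by this constant to the whole quadrant $\{z\ge\frac12,\ v\le-1,\ S>0\}$.

To estimate the solution, write the wave equation as

$$(\sqrt S\,\chi_{\hat v})_z=-\frac{S_{\hat v}}{2\sqrt S}\,\chi_z,\qquad (\sqrt S\,\chi_z)_{\hat v}=-\frac{S_z}{2\sqrt S}\,\chi_{\hat v}. \tag{20}$$

On the rectangle $S_{\hat v}/S$ is negligible. The quantities $L/S$ and $S_z/S$, their derivatives, and the range of $\hat v$ are bounded by powers of $\kappa$.

Integrate the first equation in $z$ and the second in $\hat v$, starting from the data. Substituting one result in the other gives an integral operator of norm $O(e^{-c\kappa})$. Hence $\chi_{\hat v}$ and $\chi_z-\xi$ are exponentially small. The differentiated equations have the same form, so by induction both are negligible. The first equation also shows that $\sqrt S\,\chi_v$ and its $v$-derivatives are $O(1)$ for $v\le2$.

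Equations (9) now determine $\omega$ by

$$\omega_z=\frac{S_{zz}+S|\chi_z|^2}{S_z},\qquad \omega_v=-S|\chi_v|^2 . \tag{21}$$

We must check the line $z=0$, where $S_z$ has a simple zero. On it, (20) shows that $S|\chi_z|^2$ is independent of $v$. At $v=0$ this quantity equals $2L=-S_{zz}$, by our choice of $\xi(0)$. So the numerator in (21) vanishes along the whole line, and $\omega$ is smooth.

By (10), $\omega_{z\hat v}$ is negligible. Evaluating (21) on $v=0$ we obtain

$$\omega=\omega_0(z)+\lambda(v)+\text{negligible},\qquad \omega_0'=\frac{f''+f|\xi|^2}{f'},$$

where $\lambda(v)=\omega(\frac12,v)-\omega_0(\frac12)$.

The smooth positive function $\nu=f^{-4/3}e^{\omega_0}$ does not depend on $\kappa$. We normalize it so that $\nu=f'/f$ for $z\le-\frac14$. For $z\ge\frac12$ it is a constant times $f^{-4/3}|f'|$. In particular

$$I=\int_{-1/2}^1f\nu\,dz<\infty .$$

Introduce coordinates by

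$$d\tilde U=\kappa^{-1}\nu\,dz,\qquad d\tilde V=\kappa L^{-4/3}e^{\lambda}\,dv,$$

with $\tilde U=0$ at $z=-\frac12$ and $\tilde V=0$ at $v=1$. The reduced metric becomes

$$-(1+E)\,d\tilde U\,d\tilde V,\qquad E\ \text{negligible}. \tag{22}$$

On $z=-\frac12$ we have $d\tilde U=dX$. So by Lemma 1, $\tilde V\to V$ smoothly as a function of $Y\in[0,Y_+]$.

For $-1\le v\le1$, eq. (21) shows that $d\tilde V/dv$ is of order $1/\kappa$, with bounded logarithmic derivatives. For $v\le-1$ it is constant. Hence all $\tilde V$-derivatives of $E$ are exponentially small on bounded ranges of $\tilde V$. Also $\tilde U(z_\kappa)$ is of order $\kappa^{1/3}$, so any fixed range $0\le\tilde U\le U_1$ is available for large $\kappa$.

**Lemma 3.** *Suppose that $E\to0$ uniformly with all $\tilde V$-derivatives. Suppose that the values of $\eta$ on an initial line $\tilde U=\mathrm{const}$ converge smoothly to a concave function $\tilde h$ with $\tilde h'>0$. Then, on compact parts of the future domain of dependence and for large $\kappa$, the eikonal equation of (22) has a smooth solution. It converges to the flat solution uniformly with all $\tilde V$-derivatives.*

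*Proof.* With $p=\eta_{\tilde V}$, the characteristics satisfy

$$\frac{d\tilde V}{d\tilde U}=\frac{1+E}{4p^2},\qquad \frac{dp}{d\tilde U}=\frac{E_{\tilde V}}{4p},\qquad \frac{d\eta}{d\tilde U}=\frac{1+E}{2p}.$$

No $\tilde U$-derivative of $E$ occurs. By Gronwall's inequality the solutions converge to those with $E=0$, together with all derivatives in the starting point $V_0$. For $E=0$ we have $\tilde V=V_0+\Delta\tilde U/4\tilde h'(V_0)^2$, and concavity gives $\partial\tilde V/\partial V_0\ge1$. So the characteristics do not cross. $\square$

The layer $-\frac12\le z\le\frac12$ has $\tilde U$-width $O(1/\kappa)$. By Lemmas 2 and 3, $\eta$ continues through it. On $z=\frac12$ it converges smoothly to $h(\tilde V)$ on compact subsets of $0<\tilde V\le V_+$.

**Region III : The equator :**

In the quadrant where $\chi$ is constant the solution is a contracting Kasner space-time. With $\bar u=-Lf$ it has

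$$S=-\bar u-v,\qquad \text{reduced metric}\quad-\Lambda^2S^{-4/3}d\bar u\,dv,$$

where $\Lambda^2$ is a constant of order $L^{1/3}/\kappa^2$. For any $Q>0$ the eikonal equation has the exact solution

$$\eta_K=Qv+c_0+\int_S^\infty G\,dS,\qquad 4G(G+Q)=\Lambda^2S^{-4/3},\quad G>0 . \tag{23}$$

Fix $V_1>0$ with $h(2V_1)<\eta_1$. Let $\tilde h$ be a smooth concave function that equals $h$ for $\tilde V\ge V_1$ and is linear for $\tilde V\le0$. Choose $Q$ and $c_0$ so that $Qv+c_0=\tilde h(\tilde V)$ for $v\le-1$. Then $Q$ is of order $1/\kappa$ and $c_0=O(1)$. On $z=\frac12$ the integral in (23) is $O(1/\kappa)$, with negligible derivatives.

Using fixed cutoffs, we can therefore prescribe data on $z=\frac12$ that converge smoothly to $\tilde h$ and

- equal the $\eta$ already constructed for $\tilde V\ge2V_1$;
- equal $\eta_K$ for $\tilde V\le-1$.

Lemma 3 continues $\eta$ to $\tilde U=U_1$. Characteristics move towards larger $\tilde V$, so $\eta=\eta_K$ wherever $\tilde V\le-1$. We fix $U_1$ so large that all the level curves $\eta_1\le\eta\le\eta_2$ meet $\tilde U=U_1$ in $\tilde V<-1$. From there on we follow the level curves of $\eta_K$.

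It remains to close these curves. Put $S_*=(\Lambda/Q)^{3/2}$, which is of order $L^{1/4}$. Measure $\bar u$, $v$ and $S$ in units of $S_*$, and measure $\eta-c_0$ and reduced lengths in units of $QS_*$. The Kasner metric and the function (23) then become independent of $\kappa$.

In these units, follow the curve $\eta_K=c_0$ down to $S=1$. Continue it by a fixed smooth spacelike arc in $v<0$ that ends in a segment of constant $S$. The signed normal distance from this curve is smooth in a fixed neighbourhood of the arc. It agrees with $\eta_K-c_0$ at the start of the arc, and it depends only on $S$ near the final segment.

Since $QS_*\to\infty$, this neighbourhood contains the whole range $\eta_1\le\eta\le\eta_2$ for large $\kappa$. We reflect the solution in a line $\bar u-v=\text{const}$ crossing the final segment. The reflection is an isometry of the Kasner metric and preserves $\eta$ near that line, so the doubled solution is smooth.

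Every level curve now runs from one regular axis to another. Together with the two angles it forms $S^2\times S^1$. We have obtained a smooth Ricci-flat metric of the form (1).

**The Einstein-frame scale factor :**

We evaluate $\int S\,dl$ over one hemisphere, in four parts. Each estimate holds for any prescribed number $n$ of $\eta$-derivatives.

(i) On $r\le r_0$, use $r$ as the parameter, so that $dl=e^{2\Gamma}dr/\eta_T$. By Lemma 2(i), the contribution is at most a power of $\kappa$ times $e^{\kappa(\eta_2+2)}$. This is exponentially smaller than $L$.

(ii) The rest of Region I ends at $u=3L/4$ and contributes $\int(e^{\kappa X}-e^{\kappa Y})\,2\eta_X\,dX$. The second term is exponentially smaller than $L$. The first is concentrated within $O(1/\kappa)$ of $X_*$. By Lemma 2(ii) and eq. (14) it equals

$$\frac L\kappa\Big[\frac34\cdot\frac{F(\eta)}2+o(1)\Big].$$

(iii) The part $0\le\tilde U\le U_1$ contributes

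$$\frac L\kappa\int\Big(f-\frac vL\Big)\,\nu\,\frac{1+E}{2\eta_{\tilde V}}\,dz .$$

By Lemma 3 the last factor, regarded as a function of $\eta$ at fixed $z$, has uniformly bounded derivatives. For each fixed $z<1$ we have $\tilde U\to0$, so this factor tends to $F(\eta)/2$. The term $v/L$ is exponentially small. Dominated convergence gives

$$\frac L\kappa\Big[I\,\frac{F(\eta)}2+o(1)\Big].$$

(iv) Along a level curve of (23), $dl=\Lambda^2S^{-4/3}|dS|/2Q$. At $\tilde U=U_1$ we have $S=O(L\kappa^{-3})$, and its $\eta$-derivatives are $O(\kappa)$. This stretch therefore contributes $O(\Lambda^2S^{2/3}/Q)=O(L\kappa^{-3})$. The closing arc contributes $O(QS_*^2)=O(L^{1/2})$.

Adding the two hemispheres, we find

$$\frac\kappa L\,\mathcal F(\eta)\ \longrightarrow\ 4\pi^2\Big(\frac34+I\Big)F(\eta), \tag{24}$$

uniformly on $[\eta_1,\eta_2]$ with all derivatives. With the corresponding constant in (2), this says $a_\kappa\to a$. The theorem is proved. $\blacksquare$

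We now return to the viscous fluid. By eq. (5), the theorem applies to every smooth expanding solution of (3) and (4) with $\Pi<0$, whatever the transport coefficients. Since all derivatives converge, the induced $\rho$, $\Pi$ and $\dot\Pi$ converge uniformly to those of the given solution.

As an illustration, take $\zeta=\beta\rho^{1/2}$, $\tau=\beta\rho^{-1/2}$ and $a\propto t^m$, as in Ref. 3. Put $x=-\Pi/\rho=\gamma-2/(3m)$, and suppose $x>0$. The following relations are elementary consequences of (4). What is new is that the vacuum realizes them for $m>1$.

**Case I : Eckart theory :**

With $\tau=0$ we get $\beta=x/\sqrt3$. Inflation corresponds to $\gamma-\frac23<\sqrt3\,\beta<\gamma$, and the theorem covers this whole range.

**Case II : TIS theory ($\epsilon=0$) :**

Here $\beta=\sqrt3\,mx/(3m+2x)$. For $\gamma=\frac43$ and $\gamma=2$ this gives the TIS solutions of Ref. 3. They are now induced, to any accuracy, for every $m>2/(3\gamma)$.

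**Case III : FIS theory ($\epsilon=1$) :**

With the temperature law $\Theta\propto\rho^{(\gamma-1)/\gamma}$ we get $\beta=2\gamma x/[\sqrt3\,(2\gamma-x^2)]$. This is positive because $x<\gamma\le2$. Again every $m>2/(3\gamma)$ occurs.

To summarize, inhomogeneous extra dimensions allow a pure vacuum to imitate any expanding flat viscous universe with $\Pi<0$, for any finite time. We add some remarks.

- **The number of e-folds is unbounded.** Taking $a=-1/\eta$ on $[-e^{\mathcal N},-1]$ gives $\mathcal N$ e-folds of expansion, as close to de Sitter as desired, for any $\mathcal N$. Taking $a=|\eta|^{-s}$ with $0<s<1$ gives $P_{\rm eff}<-\rho$, so even the four-dimensional null energy condition is not inherited. The cases $d=6$ and $d=7$ solve the ten- and eleven-dimensional supergravity equations with all fluxes zero. A constant rescaling makes their curvature as small as one likes.

- **The no-go theorems are respected, but have no finite-time version.** Our solutions are constructed on finite intervals, so they do not conflict with Refs. 12 and 13. They show that the horizon theorem of Ref. 13 cannot be strengthened, under its own hypotheses, to a bound on the duration of inflation. They evade the pointwise arguments because $A^2\sqrt{\det g}$ grows at very different rates at different internal points. The variance of this rate enters $(\ln\mathcal F)''$ with a positive sign, as in Buchert's averaged cosmology.$^{17}$

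- **The result has limits.** The space-times are exactly Ricci-flat, but the prescribed history is approximated rather than attained exactly. As for any metric (1), the scale factor refers to the chosen time slicing. The Planck mass integral is concentrated on two thin belts, and we make no claim about stability or a realistic low-energy theory. The theorem fails for $d=1$ by eq. (6), and the case $d=2$ is not decided here.
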